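\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mer}{\mathsf{m}}
\newcommand{\lon}{\mathsf{l}}
\newcommand{\fib}{\mathsf{f}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\cone}{\operatorname{cone}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
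\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}
\title[Quantum invariants of a torus knot in arbitrary rank]
{Flat connections and the quantum invariants of a torus knot for every simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We obtain a complete asymptotic expansion of the quantum invariant of a torus knot at $q=\exp(\xi/N)$, for every simple Lie algebra, every ray of colors, and every non-zero complex $\xi$.
Each exponent determines the Chern--Simons invariant of a representation of the knot group.
At regular parameters each leading coefficient is a period of the square root of the twisted Reidemeister torsion.
This extends a theorem of Hikami and Murakami from $\mathfrak{sl}(2;\C)$ to arbitrary rank.
\end{abstract}
\maketitle

\section{Introduction.}
A simple Lie algebra $\g$ and an irreducible $\g$-module determine a polynomial invariant of knots \cite{RT}.
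The first example was found by Jones \cite{Jones}, and Witten \cite{Witten89} interpreted these invariants as expectation values in Chern--Simons theory.
His path integral predicts that their classical limit is a sum over flat connections, weighted by Chern--Simons invariants and by square roots of Reidemeister torsions.

The volume conjecture of Kashaev \cite{Kashaev} and of H.~Murakami and J.~Murakami \cite{MM} concerns one such limit, that of the $N$-colored Jones polynomial at $q=\exp(2\pi i/N)$.
When $2\pi i$ is replaced by a complex number $\xi$, one expects to see $SL(2;\C)$ representations whose meridian has eigenvalues $e^{\pm\xi/2}$ \cite{Gukov}.
For torus knots and their cables, the known results include the following.
\begin{itemize}
\item
Kashaev and Tirkkonen \cite{KT} found the expansion for torus knots at $\xi=2\pi i$, and Dubois and Kashaev \cite{DK} interpreted it topologically.
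\item
After \cite{Mu04,HM08}, Hikami and Murakami \cite{HM} found the expansion for $\xi\notin2\pi i\Z$ and identified its terms with Chern--Simons invariants and torsions.
\item
Charles \cite{Charles} obtained uniform asymptotics of torus knot states.
\item
Murakami \cite{Mu14,Mu16} and Murakami and Tran \cite{MT} treated a family of twice-iterated torus knots.
\end{itemize}

All of these concern $\mathfrak{sl}(2;\C)$.
In higher rank, the Melvin--Morton--Rozansky theorem describes the abelian term as a formal series \cite{BNG,Nagasaka}, and the figure-eight knot with symmetric colors is studied in \cite{CLZ,WA}.
Gaussian integrals over the Cartan subalgebra are known for Seifert manifolds and torus knots \cite{Marino,Beasley,BEM}.
Mari\~no \cite{Marino} suggests that their residues should account for the irreducible flat connections, but leaves those terms aside.

What becomes of the theorem of Hikami and Murakami for an arbitrary $\g$?
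There are two new difficulties.
The poles form a hyperplane arrangement whose crossings are not normal, and the representations with a fixed meridian form non-compact varieties of positive dimension.

In this paper we answer the question.
Let $G$ be the simply connected complex group with Lie algebra $\g$.
Color the torus knot $T(a,b)$ by highest weights that grow like $Nx$, where $x$ is any non-zero dominant weight, and put $q=\exp(\xi/N)$.
\begin{itemize}
\item
For every $\xi\ne0$ the invariant is exactly a finite sum of exponentials, with amplitudes that have complete asymptotic expansions (Theorem~\ref{thm:main}).
\item
Every exponent comes from a representation in $G$ whose meridian has semisimple part $\exp(\xi x)$, and it gives the Chern--Simons invariant of that representation (Theorem~\ref{thm:CS}).
No genericity is assumed.
\item
At regular parameters, the leading coefficient of each amplitude is the integral of the square root of the torsion over a compact cycle of representations, times an explicit factor (Theorem~\ref{thm:torsion}).
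\item
The set of $\xi$ for which the invariant converges is determined up to a countable set (Corollary~\ref{cor:domain}).
For the symmetric powers of $\mathfrak{sl}(n;\C)$ we find the dominant term at every point of the left half-plane.
It changes $\min(a,b,n)-1$ times as $|\xi|$ grows (Theorem~\ref{thm:sym}).
\end{itemize}

As in \cite{KT,HM}, we shift the contour of a Gaussian integral.
The shift follows the residue calculus of Langlands, in the form used by Heckman and Opdam \cite{HO}, and we make it explicit with Jeffrey--Kirwan residues \cite{JK,BrV}.
Witten's volume formula \cite{Witten91,AMW} then connects the residues with representations.
The relation between splines and Bernoulli series that we use there is a local form of the decomposition of Boysal and Vergne \cite{BV}.

Section~\ref{sec:rep} constructs the representations.
Sections~\ref{sec:torsion} and \ref{sec:CS} define the torsion and the Chern--Simons invariant.
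The expansion is proved in Section~\ref{sec:asymptotic} and interpreted in Section~\ref{sec:topology}.
Section~\ref{sec:sym} treats symmetric colors and lists what remains open.

\section{Representations of a torus knot group in $G$.}
\label{sec:rep}
Fix coprime integers $a,b\ge2$.
Put $p:=ab$, and choose integers $c_1,c_2$ with $bc_1+ac_2=1$.
The exterior $X$ of $T(a,b)$ has fundamental group $\langle g_1,g_2\mid g_1^a=g_2^b\rangle$.
The regular Seifert fiber, the meridian and the longitude are
\[
 \fib=g_1^a,\qquad \mer=g_1^{c_1}g_2^{c_2},\qquad \lon=\fib\,\mer^{-p}.
\]
The base orbifold $O$ is a disk with two cone points, encircled by $g_1^{c_1}$ and $g_2^{c_2}$.

Let $\h\subset\g$ be a Cartan subalgebra, $r$ its dimension, $R\supset R^+$ the roots and the positive roots, $W$ the Weyl group, and $\rho$ the Weyl vector.
We identify $\h$ with its dual by the invariant bilinear form for which long roots have square $2$, and write $z^2:=(z,z)$.
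Let $E$ be the real span of $R$.
Thus $\exp z$ acts on the root space $\g_\alpha$ by $e^{(\alpha,z)}$.

A \emph{wall} with \emph{normal} $\alpha\in R$ is a hyperplane $\{y\in E\mid(\alpha,y)=m\}$, where $m$ is a positive integer divisible by neither $a$ nor $b$.
A \emph{flat} is a non-empty intersection of walls; $E$ itself is a flat.
For a flat $F$, let $V_F$ be the set of normals of the walls containing $F$.
Let $L$ be its span, $\ell:=\dim L$, and $k$ the point of $F\cap L$.
Then $F=k+L^\perp$, and $(\alpha,k)>0$ for $\alpha\in V_F$.
Put
\begin{gather*}
 R_F:=\{\alpha\in R\cap L\mid(\alpha,k)\in\Z\},\\
 R_a:=\{\alpha\in R_F\mid(\alpha,k)\in a\Z\},\qquad
 R_b:=\{\alpha\in R_F\mid(\alpha,k)\in b\Z\},\\
 d:=|R_F^+|-|R_a^+|-|R_b^+|-\ell.
\end{gather*}
Note that $R_F\setminus(R_a\cup R_b)=\pm V_F$.
For $u=u_L+u^\perp\in L_\C\oplus L^\perp_\C=\h$ we put
\begin{equation}\label{eq:S}
 z_F(u):=\frac{2\pi i}{p}k+u^\perp,\quad
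 S_F(u):=-\frac p2\bigl(u-z_F(u)\bigr)^2,\quad
 v_F(u):=p\bigl(z_F(u)-u\bigr).
\end{equation}
Then $v_F$ is the gradient of $S_F$.
We often omit the argument $u$.

Let $M$ be the simply connected group of the semisimple Lie algebra $\m:=L_\C\oplus\bigoplus_{\alpha\in R_F}\g_\alpha$, and let $W_F$ be its Weyl group.
Let $M_c$ be a compact form with maximal torus $T_c:=\exp(iL)$, and put $T_\C:=\exp L_\C$.
We use the same letter for an element of $M$ and for its image in $G$.
The element $\zeta_0:=\exp(2\pi ik)$ is central in $M$.
Put
\[
 y_1:=2\pi c_1k/a,\qquad y_2:=2\pi c_2k/b,\qquad\text{so that}\quad y_1+y_2=2\pi k/p,
\]
and let $\mathcal C_j\subset M$ be the conjugacy class of $\exp(iy_j)$.
The centralizers of $\exp(iy_1)$ and $\exp(iy_2)$ are connected, with root systems $R_a$ and $R_b$.

For $u\in\h$ and $(B_1,B_2)\in\mathcal C_1\times\mathcal C_2$, define
\begin{equation}\label{eq:rep}
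 \psi(g_1):=B_1^b\zeta_0^{c_2}\exp(bu^\perp),\qquad
 \psi(g_2):=B_2^a\zeta_0^{c_1}\exp(au^\perp).
\end{equation}
Since $B_1^a=\zeta_0^{c_1}$ and $B_2^b=\zeta_0^{c_2}$, this is a representation $\pi_1(X)\to G$, and
\[
 \psi(\fib)=\exp(pz_F),\qquad \psi(\mer)=B_1B_2\exp(u^\perp).
\]
The elements $\psi(g_1)$ and $\psi(g_2)$ are $M$-conjugate to $\exp(bz_F)$ and $\exp(az_F)$.
For $w\in L_\C$ put
\[
 Z(w):=\{(B_1,B_2)\in\mathcal C_1\times\mathcal C_2\mid B_1B_2=\exp w\},\qquad
 \mathcal M_F(w):=Z(w)/T_\C,
\]
and $Z_c(w):=Z(w)\cap M_c^2$.

We call $w$ \emph{regular} if none of the numbers $(\alpha,w)$ and $(\varpi,w-i\sigma_1y_1-i\sigma_2y_2)$ lies in $2\pi i\Z$.
Here $\alpha\in R_F$, $\sigma_1,\sigma_2\in W_F$, and $\varpi$ is any $W_F$-conjugate of a fundamental weight of $M$.
For regular $w$, every pair in $Z(w)$ has finite centralizer in $M$.
Indeed, the centralizer lies in $T_\C$.
If it were infinite, $B_1$ and $B_2$ would lie in a maximal proper Levi subgroup containing $T_\C$.
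Some $\varpi$ is a character of that subgroup, and its value on $B_1B_2=\exp w$ would contradict regularity.

Hence, for regular $w$, the space $\mathcal M_F(w)$ is empty or a complex orbifold of dimension $2d$.
Its tangent space is the kernel of $H^1(O;\m)\to H^1(\partial O;\m)$.
It carries the Atiyah--Bott--Goldman symplectic form $\Omega(e,e')=\int_O(e\wedge e')$, computed with compactly supported representatives.
Integrals over quotient orbifolds are always divided by the order of the generic stabilizer.

The next lemma moves unitary representations to arbitrary complex meridians.
It uses the familiar device of adding a logarithmic one-form to a flat connection on a curve.

\begin{lem}\label{lem:deform}
Let $y\in L$ be such that $iy$ is regular and $\exp(iy)$ has finite order.
There are $T_c$-equivariant maps $\Phi_w\colon Z_c(iy)\to\mathcal C_1\times\mathcal C_2$ for $w\in L_\C$, jointly smooth and holomorphic in $w$, such that $\Phi_{iy}$ is the inclusion and the product of the two components of $\Phi_w$ has semisimple part conjugate to $\exp w$.
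\end{lem}
\begin{proof}
We may assume $\ell>0$.
A point of $Z_c(iy)$ defines a flat $M_c$-connection $\nabla$ on the Riemann sphere with three punctures.
Its local monodromies have finite order, so the adjoint bundle with fiber $\m$ extends to a flat unitary bundle over a compact orbifold sphere.
This bundle has no non-zero flat section.
Therefore $\bar\partial\partial$, which is a multiple of the Laplacian, maps its smooth sections bijectively onto its smooth two-forms.

Near the third puncture, with coordinate $s$, the elements of $L_\C$ are single-valued flat sections.
Take a cut-off function $\chi$ equal to $1$ near $s=0$, and put
\[
 \phi_0:=\pm\chi\,\frac{w-iy}{2\pi i}\,\frac{ds}{s}.
\]
The sign is chosen so that the period on the small loop with monodromy $\exp(iy)$ is $w-iy$.
The form $\bar\partial\phi_0$, computed away from $s=0$, extends smoothly by zero.
Solve $\bar\partial\partial f=\bar\partial\phi_0$.
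Then $\phi:=\phi_0-\partial f$ is a holomorphic one-form on the punctured sphere, so $\nabla+\phi$ is flat.
Let $\Phi_w$ be its monodromy.

The form $\phi$ is linear in $w-iy$ and depends smoothly and equivariantly on the point of $Z_c(iy)$.
Since $\partial f$ is smooth in the orbifold charts, the holonomies around circles shrinking to the punctures tend to $B_1$, $B_2$ and $\exp w$.
This determines the semisimple parts of the local monodromies.
At the first two punctures the adjoint connection extends over the orbifold charts.
Those two monodromies therefore have finite order, and are semisimple.
\end{proof}

\section{Twisted Reidemeister torsion in higher rank.}
\label{sec:torsion}
Let $\psi\colon\pi_1(X)\to G$ be a representation, and let $C^*$ and $H^*$ be the cochains and the cohomology of $X$ with coefficients in $\g$, twisted by $\Ad\psi$.
We use the cohomological convention of \cite{HM}.
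Given cellular bases $\mathbf c^j$, lifts $\mathbf h^j$ of bases of $H^j$, and lifts $\mathbf b^j\subset C^j$ of bases of the coboundaries in $C^{j+1}$, the torsion is
\begin{equation}\label{eq:tor}
 \pm\prod_j\bigl[(d\mathbf b^{j-1},\mathbf h^j,\mathbf b^j)/\mathbf c^j\bigr]^{(-1)^{j+1}}.
\end{equation}

Suppose that $\psi(\mer)=\exp u$, where $(\alpha,u)\notin2\pi i\Z$ for all roots.
The twisted cohomology of the boundary is then $H^*(\partial X)\otimes\h$.
The space $H^0$ is the Lie algebra of a subtorus of $\exp\h$.
By duality, evaluation on $[\partial X]$ maps $H^2$ onto $(H^0)^\perp\subset\h$.
Let $\mathcal K^j\subset H^j$ be the kernel of restriction to $\partial X$.
Poincar\'e duality pairs $\mathcal K^1$ perfectly with $\mathcal K^2$.

We call $\psi$ \emph{$\mer$-regular} if evaluation on $\mer$ identifies $H^1/\mathcal K^1$ with $\h$.
In that case, take any basis $\mathbf e$ of $\mathcal K^1$, the dual basis of $\mathcal K^2$, and orthonormal bases of $H^0$, $\h$ and $(H^0)^\perp$.
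These give bases of $H^*$, and we denote the resulting value of \eqref{eq:tor} by $\mathbb T_\mer(\psi;\mathbf e)$.
A change of $\mathbf e$ multiplies it by the square of the determinant.
Thus $\mathbb T_\mer^{1/2}$ is a \emph{volume form} on $\mathcal K^1$, defined up to a fourth root of unity.

For an irreducible $SL(2;\C)$ representation with $\mathcal K^1=0$, the number $\mathbb T_\mer$ is the meridional torsion of \cite{HM}, the inverse of Porti's \cite{Porti}.
See \cite{IM} for another treatment of semisimple groups.

\section{Chern--Simons invariant in higher rank.}
\label{sec:CS}
We use a version of the definition of Kirk and Klassen \cite{KK}.
Orient $X$ so that $(\mer,\lon)$ is a positive basis of the boundary.
A $\psi$-equivariant map $f\colon\widetilde X\to G$ gives a flat connection $\mathsf A=f^{-1}df$ on $X$.
Put
\[
 \CS(\mathsf A):=\frac12\int_X(\mathsf A\wedge d\mathsf A)+\frac13(\mathsf A\wedge[\mathsf A\wedge\mathsf A]).
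\]
Along a path of flat connections, Stokes' theorem gives
\begin{equation}\label{eq:variation}
 \dot{\CS}=\frac12\int_{\partial X}(\dot{\mathsf A}\wedge\mathsf A).
\end{equation}

Let $U\subset G$ be the unipotent subgroup generated by the positive roots, with Lie algebra $\mathfrak u$.
Suppose that $\psi(\mer)\in\exp(u)U$ and $\psi(\lon)\in\exp(v)U$, with $u,v\in\h$.
Choose $f$ so that
\begin{equation}\label{eq:boundary}
 f(s_1\mer+s_2\lon)\in\exp(s_1u+s_2v)U
\end{equation}
on the plane covering $\partial X$.
This is possible because $U$ is contractible and $G$ is $2$-connected.
We define
\[
 \CS_{u,v}(\psi):=\CS(\mathsf A)\in\C/4\pi^2\Z.
\]

This does not depend on $f$.
Any two boundary values satisfying \eqref{eq:boundary} are homotopic through such values, and \eqref{eq:variation} vanishes along the homotopy because $\mathfrak u$ is orthogonal to $\h\oplus\mathfrak u$.
A gauge transformation that is trivial on $\partial X$ changes $\CS$ by an element of $4\pi^2\Z$.

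\section{An asymptotic expansion of the quantum invariant of a torus knot.}
\label{sec:asymptotic}
For a strictly dominant weight $\lambda$, let $\chi_\lambda$ be the character with highest weight $\lambda-\rho$.
Let $J_\lambda(K;e^h)$ be the corresponding invariant of a zero-framed knot $K$, normalized to be $1$ on the unknot.
It is an entire function of $h$.
In our convention a positive twist acts by $e^{h(\lambda^2-\rho^2)/2}$.

Fix a non-zero dominant weight $x$ and a weight $x_0$ such that $Nx+x_0$ is strictly dominant for large $N$.
The weight $x$ may be singular.
For $\xi\in\C\setminus\{0\}$ we put
\[
 \lambda:=Nx+x_0,\qquad h:=\xi/N,\qquad u:=\xi x,\qquad J(N):=J_\lambda\bigl(T(a,b);e^{\xi/N}\bigr).
\]
Complex conjugation allows us to assume $0\le\arg\xi\le\pi$, and this fixes $h^{1/2}$.
With $\Delta$ the Alexander polynomial of $T(a,b)$, put
\begin{gather*}
 \tau_1(s):=\frac{2\sinh(s/2)}{\Delta(e^s)}=\frac{2\sinh(as/2)\sinh(bs/2)}{\sinh(ps/2)},\qquad
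 \kappa:=\frac{\rho^2}{2}\Bigl(p-\frac ab-\frac ba\Bigr),\\
 \delta(z):=\prod_{\alpha\in R^+}2\sinh\frac{(\alpha,z)}2,\qquad
 \tau(z):=\prod_{\alpha\in R^+}\tau_1\bigl((\alpha,z)\bigr)=\frac{\delta(az)\delta(bz)}{\delta(pz)}.
\end{gather*}
The poles of $\tau$ are the complexified walls, multiplied by $2\pi i/p$.

For $\eta\in E$, let $\eta_F$ be its orthogonal projection to a flat $F$.
We call $\eta$ \emph{general} if $\eta_F\ne\eta_{F'}$ whenever $F'\subsetneq F$.
This excludes countably many proper affine subspaces.
For general $\eta$, the point $\eta_F$ lies only on the walls containing $F$, and $\eta-\eta_F$ lies in no proper subspace of $L$ spanned by elements of $V_F$.

We call $F$ \emph{active} if $\eta-\eta_F\in\cone(V_F)$.
In that case $(\eta-\eta_F,\eta_F)=(\eta-\eta_F,k)\ge0$, so
\begin{equation}\label{eq:ball}
 |\eta_F|\le|\eta|.
\end{equation}
In particular, only finitely many flats are active.

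We recall the Jeffrey--Kirwan residue \cite{JK,BrV}.
Let $\phi(\zeta)$ be a rational function on $L_\C$ whose denominator is a product of forms $(\alpha,\zeta)$ with $\alpha\in V_F$.
It is the Laplace transform $\int_L\check\phi(y)e^{-(y,\zeta)}dy$ of a distribution $\check\phi$ supported in $\cone(V_F)$.
Near $\eta-\eta_F$ this distribution is a polynomial $P$, and we put $\Res_F\phi:=P(0)$.
Only the homogeneous part of $\phi$ of degree $-\ell$ contributes, so $\Res_F$ extends to meromorphic germs with the same poles.
It has the following properties.
\begin{itemize}
\item[(R1)] If $f$ is holomorphic at $0$, then $\Res_F(f\phi)=(P(\partial)f)(0)$.
\item[(R2)] If the vectors in the denominator do not span $L$, the residue is zero.
\item[(R3)] If those vectors form a basis $V$, the residue is zero unless $\eta-\eta_F\in\cone(V)$. In that case it is $|\det V|^{-1}$ times the coefficient of $\prod_{\alpha\in V}(\alpha,\zeta)^{-1}$.
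\end{itemize}

Let $\Pi_F$, $\Pi_a$ and $\Pi_b$ be the products of the forms $(\alpha,\cdot)$ over $R_F^+$, $R_a^+$ and $R_b^+$.
The function $\phi_F:=\Pi_a\Pi_b/\Pi_F$ has poles only along $V_F$.
Let $P_F$ be the polynomial attached to it above.
It is homogeneous of degree $d$, and $P_E=1$.
Put
\[
 \mathcal F:=\{F\mid P_F\ne0\},\qquad \tau_F(z):=\tau(z)/\phi_F\bigl(z-z_F(z)\bigr).
\]
The flats in $\mathcal F$ are active, so $\mathcal F$ is finite.
Finally put
\begin{equation}\label{eq:T}
 T_F(u):=
 \frac{\displaystyle\prod_{\alpha\in R_F^+\setminus R_a}4\sin^2\frac{\pi(\alpha,k)}a
       \prod_{\alpha\in R_F^+\setminus R_b}4\sin^2\frac{\pi(\alpha,k)}b}
      {a^{\ell+|R_a|}\,b^{\ell+|R_b|}}
 \prod_{\alpha\in R^+\setminus R_F}\tau_1\bigl((\alpha,z_F)\bigr)^2 .
\end{equation}
The letter $\varepsilon$ will denote a fourth root of unity independent of $N$.

\begin{thm}\label{thm:main}
Let $\g$, $x$, $x_0$ and $\xi$ be as above.
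Put $t:=0$ if $\Re\xi>0$, and $t:=ab|\xi|/(2\pi)$ if $\Re\xi\le0$.
There are general points $\eta$ arbitrarily close to $tx$ for which, for all large $N$, we have an equality
\begin{equation}\label{eq:main}
 J(N)=\sum_{F\in\mathcal F}\exp\Bigl(S_F(u)\frac N\xi\Bigr)A_F(N)
\end{equation}
with the following properties.
If $tx$ is general, one may take $\eta=tx$.
\begin{enumerate}
\item[(i)]
Each $A_F(N)$ has a complete asymptotic expansion in descending integral powers of $N^{1/2}$.
\item[(ii)]
A linear combination of the $A_F(N)$ whose expansion is zero vanishes for all large $N$.
\item[(iii)]
Suppose that $\delta(h\lambda)\ne0$ for large $N$, and that no $(\alpha,z_F(u))$ with $\alpha\notin R_F$ is a pole of $\tau_1$.
Then the term of \eqref{eq:main} indexed by $F$ has the expansion
\begin{equation}\label{eq:explicit}
 \frac{e^{\kappa h}(2\pi i)^\ell}{\delta(h\lambda)}\Bigl(\frac p{2\pi h}\Bigr)^{\ell/2}
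 \sum_{j\ge0}\frac1{j!}\Bigl(\frac h{2p}\Bigr)^j
 P_F(\partial)\Bigl[e^{-p(z-h\lambda)^2/2h}\,\nabla_F^{2j}\tau_F(z)\Bigr]_{z=z_F(h\lambda)},
\end{equation}
where $P_F(\partial)$ differentiates along $L$ and $\nabla_F^2$ is the Laplacian along $L^\perp$.
In particular,
\begin{equation}\label{eq:leading}
 \delta(h\lambda)A_F(N)=\varepsilon\,(2\pi)^{\ell/2}e^{(v_F,x_0)}\Bigl(\frac N\xi\Bigr)^{\ell/2+d}
 \Bigl(P_F(u-z_F)\,T_F^{1/2}+O(N^{-1})\Bigr).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
For $\mathfrak{sl}(2;\C)$ and $\lambda=N\rho$, the flats are $E$ and the points $(\alpha,y)=m$ with $a\nmid m$ and $b\nmid m$.
Such a point is active when $0<m<(\alpha,\eta)$.
It has $P_F=1/\sqrt2$ and
\[
 S_F=-\frac{(2m\pi i-ab\xi)^2}{4ab},\qquad T_F=\frac{16\sin^2(m\pi/a)\sin^2(m\pi/b)}{ab}.
\]
So \eqref{eq:explicit} gives the terms of \cite[Theorem~5.1]{HM}.
\end{rem}

\begin{rem}\label{rem:growth}
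Group the terms of \eqref{eq:main} by the value of $\Lambda_F:=\exp(S_F(u)/\xi)$, where
\begin{equation}\label{eq:exponent}
 \frac{S_F(u)}\xi=-\frac p2\,\xi\,x_L^2+2\pi i(k,x)+\frac{2\pi^2k^2}{p\,\xi}.
\end{equation}
By (i) and (ii), each group is either eventually zero or asymptotic to $CN^\sigma\Lambda^N$ with $C\ne0$.
A non-trivial linear combination of the $N$th powers of distinct numbers of modulus one has positive mean square, so different groups cannot cancel for all large $N$.
Hence, unless $J(N)$ is eventually zero, $\limsup N^{-1}\log|J(N)|$ equals the largest $\Re(S_F(u)/\xi)$ among the non-zero groups.
\end{rem}

The proof needs two lemmas.
The first is the integral of \cite{KT,Beasley,BEM}, which we derive in our normalization.
Let $\omega=e^{i\varphi}$ with $|\varphi|<\pi/2$.
On a translate of $\omega E'$, where $E'\subset E$ is a subspace, $dz$ means $\omega^{\dim E'}$ times Euclidean measure.

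\begin{lem}\label{lem:integral}
If $|\arg h-2\varphi|<\pi/2$, then $\delta(h\lambda)J_\lambda(T(a,b);e^h)=e^{\kappa h}I(h\lambda,h)$, where
\[
 I(w,h):=\Bigl(\frac p{2\pi h}\Bigr)^{r/2}\int_{\omega E}e^{-p(z-w)^2/2h}\tau(z)\,dz .
\]
\end{lem}
\begin{proof}
Write $\chi_\lambda(az)=\sum_\nu c_\nu\chi_\nu(z)$.
The formula of Rosso and Jones \cite{RJ} states that
\[
 \delta(h\lambda)J_\lambda=e^{-ph(\lambda^2-\rho^2)/2}\sum_\nu c_\nu\,e^{bh(\nu^2-\rho^2)/2a}\,\delta(h\nu).
\]
For $h>0$, let $\langle\cdot\rangle$ be the average over $E$ with weight $e^{-pz^2/2h}$.
We have $\langle e^{(\nu,z)}\rangle=e^{h\nu^2/2p}$, so Weyl's formulas give
\[
 \langle\delta(az)\delta(bz)\chi_\nu(bz)\rangle=|W|\,e^{h(b\nu^2/a+a\rho^2/b)/2}\,\delta(h\nu).
\]
Summing over $\nu$, we obtain
\begin{equation}\label{eq:average}
 \delta(h\lambda)J_\lambda=|W|^{-1}e^{\kappa h-ph\lambda^2/2}\,\langle\delta(az)\delta(bz)\chi_\lambda(pz)\rangle .
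\end{equation}
The function being averaged is $\tau(z)\sum_{\sigma\in W}\sgn(\sigma)e^{p(\sigma\lambda,z)}$.
Since $\tau$ is anti-invariant, the $|W|$ summands have the same average.
This proves the lemma for $h>0$ and $\varphi=0$.
The function $\tau$ is bounded on $\omega E$, locally uniformly in $\varphi$.
So we may rotate the contour and continue analytically in $h$.
\end{proof}

Every $z\in\h$ can be written uniquely as $z=\frac{2\pi i}py+\omega s$ with $y,s\in E$.
We call $y=\sh(z)$ the \emph{shadow} of $z$.

\begin{lem}\label{lem:shift}
Let $\eta$ be general, and let $\mathcal U\subset E$ be an open ball centered at $0$ and containing $\eta$.
On $\sh^{-1}(\mathcal U)$ let
\[
 g(z)=f(z)\Big/\prod_j\bigl((\alpha_j,z)-2\pi im_j/p\bigr),
\]
where the $\{(\alpha_j,y)=m_j\}$ are finitely many walls, and $f$ is holomorphic and $O(e^{-cs^2})$ for some $c>0$.
Then
\[
 \int_{\omega E}g\,dz=\sum_{F\ \mathrm{active}}(2\pi i)^\ell
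 \int_{\frac{2\pi i}p\eta_F+\omega L^\perp}\Res_F\bigl[\zeta\mapsto g(z+\zeta)\bigr]\,dz .
\]
\end{lem}
\begin{proof}
By \eqref{eq:ball}, all contours lie over $\mathcal U$.
Both sides are linear in $g$.
By partial fractions we may assume that the denominator is a product of powers of the equations of $n$ walls with linearly independent normals $\alpha_1,\dots,\alpha_n$.
By (R2), only intersections of these walls contribute.

For $\epsilon\in\{\pm1\}^n$, let $\mathcal I_\epsilon$ be the integral of $g$ over $\frac{2\pi i}py+\omega E$, where $y\in\mathcal U$ and $(\alpha_j,y)-m_j$ has sign $\epsilon_j$ for every $j$.
The set of such $y$ is convex, so by Cauchy's theorem the choice does not matter.
Only those $\epsilon$ for which this set is non-empty will occur.
The left-hand side is $\mathcal I_{(-1,\dots,-1)}$.

For $Y\subset[n]:=\{1,\dots,n\}$, let $\eta_Y$ be the projection of $\eta$ to the intersection of the walls indexed by $Y$.
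Let $\varpi_1,\dots,\varpi_n$ be the basis dual to the $\alpha_j$ in their span.
Then
\[
 \eta-\eta_{[n]}=\sum_{j\in Y}e_j^Y\alpha_j+\sum_{j\notin Y}e_j^Y\varpi_j ,
\]
where the first sum is $\eta-\eta_Y$, and $e_j^Y=(\alpha_j,\eta_Y)-m_j$ for $j\notin Y$.
No $e_j^Y$ is zero.

In one variable, $2\pi i$ times a residue is the integral along a line below the pole minus the integral along a line above it.
So by (R3) the term indexed by $Y$ vanishes unless $e_j^Y>0$ for all $j\in Y$.
In that case it equals $\sum_\epsilon\prod_{j\in Y}(-\epsilon_j)\,\mathcal I_\epsilon$, summed over the $\epsilon$ with $\epsilon_je_j^Y>0$ for all $j\notin Y$.

It remains to find the total coefficient of $\mathcal I_\epsilon$.
This is a form of Langlands' combinatorial lemma, and we prove it by a degree argument.
Consider the piecewise linear map
\[
 \Psi_\epsilon(s_1,\dots,s_n):=\sum_{s_j>0}s_j\alpha_j-\sum_{s_j<0}s_j\epsilon_j\varpi_j .
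\]
In the basis $(\alpha_j)$, the $\varpi_j$ are the columns of a positive definite matrix.
On the orthant where $s_j>0$ exactly for $j\in Y$, the Jacobian of $\Psi_\epsilon$ is $\prod_{j\notin Y}(-\epsilon_j)$ times a principal minor of that matrix.
Hence $\Psi_\epsilon$ is proper.
Counting the preimages of $\eta-\eta_{[n]}$ shows that the coefficient of $\mathcal I_\epsilon$ is $\prod_j(-\epsilon_j)\deg\Psi_\epsilon$.

Deform the matrix to the identity through positive definite matrices.
This is a proper homotopy from $\Psi_\epsilon$ to the product of the maps $s\mapsto s$ (for $\epsilon_j=-1$) and $s\mapsto|s|$ (for $\epsilon_j=1$).
The degree is therefore $1$ if all $\epsilon_j=-1$, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The integral.}
We claim that for large $N$
\begin{equation}\label{eq:hopital}
 J(N)=D_0(h)\,h^{-r/2}\int_{\omega E}Q(z,h^{-1})\,e^{-p(z-u-hx_0)^2/2h}\,\tau(z)\,dz,
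\end{equation}
with a polynomial $Q$ and a meromorphic germ $D_0$ at $h=0$, both independent of $N$.
If the germ $\delta(u+hx_0)$ is not identically zero, this is Lemma~\ref{lem:integral}, with $Q=1$.

Otherwise, let $n_0$ be the number of positive roots with $(\alpha,x_0)=0$ and $(\alpha,u)\in2\pi i\Z$.
For fixed large $N$, the function $h\mapsto\delta(h\lambda)$ vanishes to order exactly $n_0$ at $h=\xi/N$.
Differentiate the identity of Lemma~\ref{lem:integral} $n_0$ times in $h$, with $\lambda$ fixed.
Then set $h=\xi/N$ and substitute $\lambda=u/h+x_0$.
This gives \eqref{eq:hopital}.

\emph{The choice of $\varphi$ and $\eta$.}
We need $|\varphi|<\pi/2$ and $|\arg\xi-2\varphi|<\pi/2$.
We have
\[
 \sh(u)=t'x,\qquad t':=\frac p{2\pi}(\Im\xi-\Re\xi\tan\varphi).
\]
If $\Re\xi>0$, take $\varphi$ near $\arg\xi$, so that $t'$ is near $0$.
If $\Re\xi=0$, then $t'=t$.
If $\Re\xi<0$, take $\varphi$ slightly larger than $\frac12\arg\xi-\frac\pi4$.
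The tangent of that angle is $(\Im\xi-|\xi|)/\Re\xi$, so $t'$ is slightly larger than $t$.

By avoiding countably many $\varphi$, we also arrange that no number $(\alpha,z_F)-2\pi im/p$, with $m\in\Z$, lies in $\omega\R\setminus\{0\}$.
Then a wall passes through $\sh(z_F)$ only if the corresponding pole passes through $z_F$.

The point $\sh(z_F)$ is the projection of $\sh(u)$ to $F$.
Choose a general $\eta$ so near $\sh(u)$ that, for each active $F$, the point $\eta_F$ lies in a ball about $\sh(z_F)$ whose closure meets only the walls through its center.
This is possible by \eqref{eq:ball}.

Apply Lemma~\ref{lem:shift} to \eqref{eq:hopital}.
By (R1), the residue at $F$ is obtained by replacing $\tau$ with $\tau_F$ and applying $P_F(\partial)$.
So only the flats in $\mathcal F$ contribute.
We define $e^{S_F/h}A_F(N)$ to be the contribution of $F$, and this gives \eqref{eq:main}.
If $tx$ is general, all nearby general points give the same polynomials $P_F$ as $tx$ does.

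\emph{Proof of \textup{(i)} and \textup{(ii)}.}
Say that a function of $h$ on the ray $\R_{>0}\xi$ has \emph{Laplace type} if it equals
\[
 h^{-n}\int_0^\infty e^{-p\omega^2\varrho^2/2h}\,\Gamma(\varrho)\,d\varrho,
\]
where $n\in\Z$ and $\Gamma$ is real analytic on $[0,\infty)$, of at most exponential growth.
Integration by parts allows us to increase $n$.
Hence these functions form a vector space, and it contains every integral power of $h^{1/2}$.
By Watson's lemma each has an expansion in powers of $h^{1/2}$, whose coefficients are non-zero multiples of the Taylor coefficients of $\Gamma$.
If the expansion is zero, then $\Gamma=0$.
It therefore suffices to show that each $A_F$ is $D_0(h)h^{-r/2}e^{-phx_0^2/2}$ times a function of Laplace type.

Write $z=z_F+\sigma+\zeta$ with $\sigma\in L_\C^\perp$ and $\zeta\in L_\C$.
The exponent in \eqref{eq:hopital} becomes
\begin{equation}\label{eq:square}
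 \frac{S_F}h+(v_F,x_0)-\frac{phx_0^2}2-\frac{p\sigma^2}{2h}+p(\sigma+\zeta,x_0)-\frac{(v_F,\zeta)}h-\frac{p\zeta^2}{2h}.
\end{equation}
After applying $P_F(\partial_\zeta)$ at $\zeta=0$, we are left with finitely many terms of the form
\[
 h^{-j}\int_{\frac{2\pi i}pe+\omega L^\perp}e^{-p\sigma^2/2h}\frac{f(\sigma)}{D(\sigma)}\,d\sigma,
 \qquad e:=\eta_F-\sh(z_F).
\]
Here $f$ is independent of $h$, and it is holomorphic and of at most exponential growth over the ball chosen above.
By the choice of $\varphi$, the denominator $D$ is a product of real \emph{homogeneous} linear forms.
None of them vanishes at $e$.

If $L^\perp=0$, these terms are powers of $h$.
Otherwise, put $\sigma=\omega s$ and scale $e$ down to $0$, which does not change the integral.
Up to a constant, the integral becomes the value of the homogeneous tempered distribution $D(s+i0e)^{-1}$ on the Schwartz function $e^{-p\omega^2s^2/2h}f(\omega s)$.

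Subtract from $f$ a Taylor polynomial of high degree, leaving a remainder $f_1$.
By homogeneity, each monomial contributes a constant times a power of $h^{1/2}$.
Away from the origin, the distribution is $\varrho^{-\deg D}\otimes\Theta$ in polar coordinates, where $\Theta$ is a distribution on the unit sphere.
Since $f_1$ vanishes to high order at the origin, its contribution is a Laplace integral with
\[
 \Gamma(\varrho)=\varrho^{\,r-\ell-1-\deg D}\,\langle\Theta,f_1(\omega\varrho\,\cdot)\rangle .
\]
This function is real analytic on $[0,\infty)$, and by Cauchy's estimates it grows at most exponentially.
This proves (i) and (ii).

\emph{Proof of \textup{(iii)}.}
Now $Q=D=1$.
For $w$ near $u$, we can move the contour of the $F$-term of $I(w,h)$ so that it passes through $z_F(w)$.
Gaussian integration along $L^\perp$ then gives the formal operator $\exp(h\nabla_F^2/2p)$, uniformly in $w$.
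Taking $w=h\lambda$ proves \eqref{eq:explicit}.

By \eqref{eq:square}, the highest power of $h^{-1}$ produced by $P_F(\partial)$ is $(p/h)^dP_F(u-z_F)$.
We also have
\[
 p^{\ell+2d}\,\tau_F(z_F)^2=\pm T_F.
\]
Indeed, let $\alpha\in R_F^+$ and $m=(\alpha,k)$.
The denominator $2\sinh(ps/2)$ of its factor contributes $\pm p$.
The factor $2\sinh(bs/2)$ contributes $\pm b$ if $a\mid m$, and $2i\sin(\pi m/a)$ otherwise.
The same holds with $a$ and $b$ exchanged.
This proves \eqref{eq:leading}.
\end{proof}

Let $\theta$ be the highest root.

\begin{cor}\label{cor:domain}
If $\Re\xi>0$ or $|\xi|<2\pi/\bigl(ab(\theta,x)\bigr)$, then
\[
 \lim_{N\to\infty}J(N)=\prod_{\alpha\in R^+}\Delta\bigl(e^{\xi(\alpha,x)}\bigr)^{-1}.
\]
For all other $\xi$, with at most countably many exceptions, $J(N)$ is unbounded and
\[
 \limsup_{N\to\infty}\frac{\log|J(N)|}N\ge|\Re\xi|\Bigl(\frac{ab(\theta,x)^2}4-\frac{\pi^2}{ab|\xi|^2}\Bigr).
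\]
\end{cor}
\begin{proof}
In the first case we may assume $(\alpha,\eta)<1$ for all roots.
If $F$ is active, write $\eta-\eta_F=\sum_{\alpha\in V_F}e_\alpha\alpha$ with $e_\alpha\ge0$.
Then $(\eta-\eta_F)^2=\sum e_\alpha(\alpha,\eta-k)\le0$, so $F=E$.
Hence $I(w,h)\to\tau(w)$ uniformly for $w$ near $u$.

Near $u$, the function $\delta$ vanishes only on reflection hyperplanes, and $I(\cdot,h)$ is anti-invariant.
So $I/\delta$ is holomorphic there.
It converges uniformly to $\tau/\delta$, by Cauchy's formula on small circles in the direction $\rho$.
Evaluating at $w=h\lambda$ gives the limit.

In the second case, assume that $\xi/\pi$ is transcendental.
By \eqref{eq:exponent}, flats with the same $\Lambda_F$ then have the same $x_L^2$ and the same $k^2$.
Consider the group containing the wall $(\theta,y)=1$, for which $k^2=1/2$.

The squared distance from $0$ to a wall is $m^2/\alpha^2\ge1/2$, with equality only for the walls $F_\alpha:=\{(\alpha,y)=1\}$ with $\alpha$ long.
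The point $\alpha/2$ lies on no other wall.
So the group consists of the active $F_\alpha$ with $|(\alpha,x)|=(\theta,x)$.
We have $t'(\theta,x)>1$: if $t(\theta,x)=1$, our assumption forces $\Re\xi<0$, and then $t'>t$.
Taking $\eta$ close to $t'x$, we see that the group consists of the $F_\alpha$ with $\alpha$ long and $(\alpha,x)=(\theta,x)$.
These roots form the orbit $W_x\theta$, where $W_x$ is the stabilizer of $x$.

For such an $\alpha$, let $R_\alpha$ be the set of roots orthogonal to both $x$ and $\alpha$.
For $\beta\ne\pm\alpha$ we have $(\beta,z_{F_\alpha})=\pi i(\beta,\alpha)/p+\xi(\beta,x^\perp)$ with $|(\beta,\alpha)|\le1$.
This lies in $\frac{2\pi i}p\Z$ only if $\beta\in R_\alpha$, and then it is zero.
So (iii) applies.
Every $\nabla_{F_\alpha}^{2j}\tau_{F_\alpha}$ is anti-invariant under the reflections in $R_\alpha$.
By \eqref{eq:explicit} and $W_x$-symmetry, the sum of the amplitudes in the group is
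\[
 CN^\sigma\Bigl(\sum_{\alpha\in W_x\theta}\pm\,e^{-p\xi(\theta,x)(\alpha,x_0)/2}\prod_{\beta\in R_\alpha^+}(\beta,x_0)+o(1)\Bigr),\qquad C\ne0.
\]
Here $\sigma\ge1/2$, because $\delta(h\lambda)=O(h^{|R_\alpha^+|})$.

Since $\lambda$ is strictly dominant, the products are non-zero, and $(\alpha,x_0)$ attains its maximum on $W_x\theta$ only at $\theta$.
The exponential sum is therefore a non-zero entire function of $\xi$.
Outside its zeros, Remark~\ref{rem:growth} and \eqref{eq:exponent} give the result.
\end{proof}

\section{A topological interpretation of the expansion.}
\label{sec:topology}
Throughout this section we fix a flat $F\in\mathcal F$.
Let $c_F$ be the covolume in $L$ of the coroot lattice $Q_F^\vee$ of $M$, with $c_E=1$.

\subsection{A topological interpretation of $P_F$.}
For $y\in L$ with $iy$ regular, let $\Vol(y)$ be the symplectic volume of the compact orbifold $Z_c(iy)/T_c$.
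Write $|\cdot|$ for Riemannian volume, and $\det{}'$ for the product of the non-zero eigenvalues.
For $g\in M_c$ with centralizer $M_c^g$, put
\[
 \vol(g):=|\det{}'(\Ad g-1)|^{1/2}\,|M_c|/|M_c^g|.
\]
Witten's formula \cite{Witten91}, in the form proved by Alekseev, Meinrenken and Woodward \cite{AMW} for arbitrary conjugacy classes, states that
\begin{equation}\label{eq:witten}
 \Vol(y)=\frac{\vol(e^{iy_1})\vol(e^{iy_2})\vol(e^{iy})}{|M_c|^2}
 \sum_\chi\frac{\chi(e^{-iy_1})\chi(e^{-iy_2})\chi(e^{iy})}{\chi(1)} .
\end{equation}
The sum is over the irreducible characters of $M_c$, and is understood as a distribution in $y$.
The order of the generic stabilizer does not appear because of our convention for orbifold integrals.

\begin{prop}\label{prop:volume}
There are finitely many integers $n_j$ and points $y^{(j)}$ satisfying the hypotheses of Lemma~\ref{lem:deform}, such that $\Vol$ agrees with a polynomial $\Vol_j$ near $y^{(j)}$ and
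\[
 \sum_jn_j\Vol_j(y)=\frac{(2\pi)^d}{c_F}\,P_F(y-2\pi k/p).
\]
\end{prop}
\begin{proof}
The case $\ell=0$ is trivial.
Let $g=e^{iy'}$ have a centralizer with root system $R'$, Weyl group $W'$, Weyl vector $\rho'$, and product of positive roots $\Pi'$.
Then $|M_c^g|=|T_c|(2\pi)^{|R'^+|}/\Pi'(\rho')$.
Multiply Weyl's character formula by its denominator, apply $\Pi'(\partial)$ at $iy'$, and use $\Pi'(\partial)\Pi'=|W'|\Pi'(\rho')$.
For the character of $M_c$ indexed by the strictly dominant weight $\nu$, this gives
\[
 \vol(g)\chi_\nu(g)=\frac{\varepsilon\,|M_c|}{|T_c|(2\pi)^{|R'^+|}}
 \sum_{\sigma\in W_F/W'}\sgn(\sigma)\,\Pi'(\sigma^{-1}\nu)\,e^{i(\nu,\sigma y')},
\]
with $\varepsilon$ independent of $\nu$.
Insert this and the dimension formula in \eqref{eq:witten}, and use $|T_c|=(2\pi)^\ell c_F$.
With a locally constant sign, we obtain
\begin{equation}\label{eq:bernoulli}
 \Vol(y)=\pm\frac{(2\pi)^d}{c_F}\sum_{\sigma_1,\sigma_2}\sgn(\sigma_1\sigma_2)\,
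 (\sigma_1\Pi_a\cdot\sigma_2\Pi_b)(\partial)\,\mathcal B(y-\sigma_1y_1-\sigma_2y_2).
\end{equation}
Here $\sigma_j$ runs over $W_F$ modulo the stabilizer of $e^{iy_j}$, and
\[
 \mathcal B(y):=\frac1{|T_c|}\sum_{\Pi_F(\nu)\ne0}\frac{e^{i(\nu,y)}}{\Pi_F(i\nu)},
\]
summed over the regular weights of $M$.
This multiple Bernoulli series is a locally integrable function that is polynomial on each chamber of a locally finite hyperplane arrangement \cite{BV}.

Remove the singular weights by inclusion and exclusion, and apply Poisson summation.
We find that
\begin{equation}\label{eq:comb}
 \Pi_F(\partial)\mathcal B=\sum_{y'\in2\pi Q_F^\vee}\delta_{y'}+\mathcal E,
\end{equation}
where $\delta_{y'}$ is the Dirac mass and $\mathcal E$ is a locally finite combination of Lebesgue measures on affine subspaces of positive dimension.

Consider the finitely many points $y'=y_1+y_2-\sigma_1y_1-\sigma_2y_2$.
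Only the one given by the two trivial cosets lies in $2\pi Q_F^\vee$.
Indeed, $e^{i(y_1-\sigma_1y_1)}$ has order dividing $a$ and $e^{i(y_2-\sigma_2y_2)}$ has order dividing $b$, so their product is $1$ only if both are $1$.

Choose a complete simplicial fan in $L$ such that each $\mathcal B(y'+y)$ agrees with a polynomial $\mathcal B_{y',C}(y)$ for small $y$ in each open cone $C$.
Let $e_1^C,\dots,e_\ell^C$ generate $C$.
We claim that
\begin{equation}\label{eq:local}
 \sum_C\mathcal B_{y',C}(-\partial_\zeta)\frac{|\det(e_j^C)|}{\prod_j(e_j^C,\zeta)}
 =\begin{cases}1/\Pi_F(\zeta)&\text{if $y'\in2\pi Q_F^\vee$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
For $\zeta\in iL$ off finitely many hyperplanes, the left-hand side is the Fourier transform of $\sum_C\mathcal B_{y',C}1_C$.
The $\Pi_F(\partial)$-derivative of this function is a finite sum of homogeneous distributions, so it is determined by its germ at $0$.
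By \eqref{eq:comb}, it is $\delta_0$ or $0$, according to the case, plus a combination of Lebesgue measures on non-zero subspaces.
The Fourier transforms of those measures are supported on proper subspaces.
This proves \eqref{eq:local}.

Choose $k'$ near $k$ and orthogonal to no root of $R_F$ and to no $e_j^C$.
Take the inverse Laplace transform of \eqref{eq:local} on the cone of $\zeta$ around $k'$.
The term indexed by $C$ becomes $\pm\mathcal B_{y',C}1_{C'}$, where $C'$ is obtained from $C$ by reversing the generators that are negative on $k'$.
Now restrict to a small open set near $\eta-\eta_F$ on which all these functions are polynomial.
We obtain numbers $n_C\in\{0,\pm1\}$, independent of $y'$, with the following property.
The sum $\sum_Cn_C\mathcal B_{y',C}$ is the polynomial piece of the inverse transform of $1/\Pi_F$ if $y'\in2\pi Q_F^\vee$, and is zero otherwise.

Applying $(\Pi_a\Pi_b)(\partial)$ to this piece gives $P_F$.
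Finally, choose in each cone $2\pi k/p+C$, close to its vertex, a point satisfying the hypotheses of Lemma~\ref{lem:deform}; such points are dense.
The proposition follows from \eqref{eq:bernoulli}.
\end{proof}

Let $w\in L_\C$ be regular.
A pair in the image of $\Phi_w$ can be conjugated into $Z(w)$, uniquely up to $T_\C$.
So Lemma~\ref{lem:deform} gives maps $Z_c(iy^{(j)})/T_c\to\mathcal M_F(w)$.
Orient their sources by $\Omega^d$, and define the compact $2d$-cycle
\[
 \gamma_F(w):=\sum_jn_j\,(\Phi_w)_*\bigl[Z_c(iy^{(j)})/T_c\bigr].
\]

The period of $\Omega^d/d!$ over the $j$th orbifold is holomorphic on the connected set of regular $w$.
For $w=iy$ with $y\in L$ near $y^{(j)}$, the map $\Phi_w$ is homotopic to the inclusion of $Z_c(iy)/T_c$.
Indeed, both are families of maps from a compact orbifold into the fibers of a submersion, and they agree at $y^{(j)}$.
So this period equals $\Vol_j(-iw)$ for all regular $w$.
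Hence
\begin{equation}\label{eq:period}
 \int_{\gamma_F(w)}\frac{\Omega^d}{d!}=\frac{(-2\pi i)^d}{c_F}\,P_F(w-2\pi ik/p).
\end{equation}

\subsection{A topological interpretation of $S_F$.}
\begin{thm}\label{thm:CS}
For every $F\in\mathcal F$ and every $u\in\h$, there is a representation $\psi$ of the form \eqref{eq:rep} with $\psi(\mer)\in\exp(u)U$ and $\psi(\lon)\in\exp(v_F)U$, for which
\[
 \CS_{u,v_F}(\psi)=S_F(u)-\frac12\bigl(u,v_F(u)\bigr)\pmod{4\pi^2\Z}.
\]
The formula holds whenever $B_1B_2\in\exp(u_L)U_M$, where $U_M\subset M$ is the unipotent subgroup generated by $R_F^+$.
\end{thm}
\begin{proof}
Since $P_F\ne0$, Proposition~\ref{prop:volume} shows that some $Z_c(iy^{(j)})$ is non-empty.
Lemma~\ref{lem:deform} then gives a pair whose product has semisimple part conjugate to $\exp u_L$.
After conjugation, $B_1B_2\in\exp(u_L)U_M$.
The assertions about $\psi(\mer)$ and $\psi(\lon)=\psi(\fib)\psi(\mer)^{-p}$ follow.

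To compute the invariant, consider triples $(B_1,B_2,\gamma)$ with $B_j\in\mathcal C_j$ and $\gamma\colon\R\to M$ a smooth path satisfying $\gamma(0)=1$ and $\gamma(s+1)=B_1B_2\gamma(s)$.
They form a connected space, because the $\mathcal C_j$ are connected and $M$ is simply connected.
Each triple gives an equivariant boundary value
\[
 f(s_1\mer+s_2\fib):=\gamma(s_1)\exp(s_1u^\perp+s_2pz_F).
\]
With $\beta:=\gamma^{-1}\gamma'+u^\perp$, the connection on $\partial X$ is
\[
 \mathsf A=\Ad\bigl(e^{-s_2pz_F}\bigr)\beta(s_1)\,ds_1+pz_F\,ds_2 .
\]

Start with $B_j=e^{iy_j}$ and $\gamma(s)=\exp(2\pi isk/p)$.
The representation is then abelian, and $\beta=z_F$.
The connection extends over $X$ as $z_F$ times a closed one-form, so $\CS=0$.

Move along a path of triples, extending $f$ over $\widetilde X$ by the homotopy extension property.
By \eqref{eq:variation},
\[
 \CS(\mathsf A)=\frac p2\Bigl(z_F,\int_0^1\beta\,ds_1-z_F\Bigr)
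\]
along the whole path.
End at the given pair, with $\gamma(s)\in\exp(su_L)U_M$.
Then \eqref{eq:boundary} holds with $v=v_F$, and $\beta$ takes values in $u+\mathfrak u$.
Hence $\CS_{u,v_F}(\psi)=\frac p2(z_F,u-z_F)$, which equals $S_F-\frac12(u,v_F)$ by \eqref{eq:S}.
\end{proof}

\subsection{A topological interpretation of $T_F$.}
We call $u$ \emph{$F$-regular} if $u_L$ is regular, $(\alpha,u)\notin2\pi i\Z$ for all $\alpha\in R$, and $p(\alpha,z_F)\notin2\pi i\Z$ for all $\alpha\notin R_F$.

These conditions hold for all $F$ and all $\xi\notin\pi i\Q$, provided that $x$ avoids finitely many hyperplanes depending only on $\g$.
It suffices that $x$ be orthogonal to no non-zero projection of a root onto the orthogonal complement of a span of roots, the zero span included.
Indeed, each weight $\varpi$ in the definition of regularity is proportional to such a projection.

The following lemma is an analogue, for knot exteriors and complex groups, of the computations of Freed \cite{Freed} and of Charles and Jeffrey \cite{CJ} for closed Seifert manifolds.

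\begin{lem}\label{lem:torsion}
If $u$ is $F$-regular, then every representation given by a point of $Z(u_L)$ is $\mer$-regular.
The space $\mathcal K^1$ is the tangent space of $\mathcal M_F(u_L)$, and
\[
 \mathbb T_\mer^{1/2}=\varepsilon\,T_F(u)^{1/2}\,\frac{\Omega^d}{d!}.
\]
\end{lem}
\begin{proof}
The coefficients split as $\g=L_\C^\perp\oplus\mathfrak q\oplus\m$, where $\mathfrak q:=\bigoplus_{\alpha\notin R_F}\g_\alpha$.
The exterior $X$ collapses to the double mapping cylinder of the maps of degrees $a$ and $b$ from the circle $\fib$ to the circles $g_1$ and $g_2$.

The summand $L_\C^\perp$ is a trivial local system.
It contributes $L^\perp_\C$ to both $H^0$ and $H^1$, and its torsion is $\pm1$, since $X$ is a homology circle generated by $\mer$.

On $\mathfrak q$ the fiber has no fixed vector.
So this summand is acyclic, with torsion
\[
 \frac{\det(g_1-1)\det(g_2-1)}{\det(\fib-1)}=\pm\prod_{\alpha\in R^+\setminus R_F}\tau_1\bigl((\alpha,z_F)\bigr)^2 .
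\]

On $\m$ the fiber acts trivially.
Let $\m_j$ be the fixed space of $g_j$, and $\operatorname{pr}_j$ the orthogonal projection onto it.
Then $\dim\m_1=\ell+|R_a|$, $\dim\m_2=\ell+|R_b|$, and $\m_1\cap\m_2=0$.
The cochain complex $\m^2\to\m^3\to\m$ has differentials
\[
 (s_1,s_2)\mapsto\bigl((g_1-1)s_1,(g_2-1)s_2,s_1-s_2\bigr),\qquad
 (s_1,s_2,s_3)\mapsto a\operatorname{pr}_1s_1-b\operatorname{pr}_2s_2 .
\]
Both $H^1(X;\m)$, represented by the cocycles $(0,0,s)$, and $H^2(X;\m)$ are thus identified with $\m/(\m_1\oplus\m_2)$.
If we use the same basis for both, \eqref{eq:tor} gives
\[
 \pm\det{}'(g_1-1)\det{}'(g_2-1)\,a^{-\dim\m_1}b^{-\dim\m_2}.
\]
The product of the three contributions is $\pm T_F$.

It remains to compare these bases with those of Section~\ref{sec:torsion}.
Let $\vartheta\in H^1(X;\R)$ satisfy $\vartheta(\fib)=1$.
Up to sign, our identification of $H^1(X;\m)$ with $H^2(X;\m)$ is $e\mapsto e\cup\vartheta$.
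The classes $e$ are pulled back from $O$ and vanish on $\fib$, so $(e\cup\vartheta)[\partial X]=\pm e(\mer)$.

Evaluation on $[\partial X]$ maps $H^2(X;\m)$ onto $L_\C$.
Hence evaluation on $\mer$ maps $H^1(X;\m)$ onto $L_\C$, and $\psi$ is $\mer$-regular.
Moreover $\mathcal K^2=\mathcal K^1\cup\vartheta$, and the bases of the two quotients correspond.
Finally, integration along the fibers shows that the Poincar\'e pairing of $e\in\mathcal K^1$ with $e'\cup\vartheta\in\mathcal K^2$ is $\pm\Omega(e,e')$.
So if $\mathbf e$ is a symplectic basis, $\mathbf e\cup\vartheta$ differs from the dual basis by a matrix of determinant $\pm1$.
Therefore $\mathbb T_\mer(\psi;\mathbf e)=\pm T_F$.
\end{proof}

Combining \eqref{eq:leading}, \eqref{eq:period} and Lemma~\ref{lem:torsion}, we obtain the following.

\begin{thm}\label{thm:torsion}
If $F\in\mathcal F$ and $u=\xi x$ is $F$-regular, then
\[
 A_F(N)=\frac{\varepsilon\,c_F\,(2\pi)^{\ell/2-d}\,e^{(v_F,x_0)}}{\delta(u)}
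 \Bigl(\frac N\xi\Bigr)^{\ell/2+d}
 \left(\int_{\gamma_F(u_L)}\mathbb T_\mer^{1/2}+O(N^{-1})\right).
\]
The exponent $\ell/2+d$ equals $\frac12(\dim H^1-\dim H^0)$ at every point of $\mathcal M_F(u_L)$.
\end{thm}

\begin{rem}
For $SL(2;\C)$ and $F\ne E$, the cycle is a point with stabilizer of order two, and $c_F=\sqrt2$.
With $x_0=0$, the leading term is $\varepsilon\sqrt\pi\,(N/\xi)^{1/2}T_F^{1/2}/\bigl(2\sinh(\xi/2)\bigr)$, as in \cite{HM}.
For $SL(3;\C)$, a point lying on three walls has $d=1$.
Its term has order $N^2$, and its coefficient is a period of a holomorphic two-form on a complex surface.
\end{rem}

\section{Symmetric colors and further questions.}
\label{sec:sym}
For $\mathfrak{sl}(2;\C)$, one exponent dominates throughout the region of exponential growth.
This fails in higher rank.
Let $\g=\mathfrak{sl}(n;\C)$, let $x$ be the first fundamental weight, and let $x_0=\rho$.
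The color is then the $N$th symmetric power of $\C^n$, and $J(N)$ is a specialization of the colored HOMFLY-PT polynomial.

\begin{thm}\label{thm:sym}
Let $\Re\xi<0$, and let $m$ be the largest integer with $m\le\min(a,b,n)$ and $\pi m(m-1)\le ab|\xi|$.
Then there is a constant $C\ne0$ such that
\[
 J(N)\sim C\,(-1)^{(m-1)N}N^{(m-1)(2n-m-1)/2}
 \exp\left(N\Bigl(\frac{\pi^2m(m^2-1)}{6ab\,\xi}-\frac{(m-1)ab\,\xi}{2m}\Bigr)\right).
\]
\end{thm}
\begin{proof}
Use coordinates $z_1,\dots,z_n$ with sum zero.
We have
\[
 \chi_\lambda(z)=\sum_{l}e^{(N+n/2)z_l}\Big/\prod_{j\ne l}2\sinh\frac{z_l-z_j}2 .
\]
The $n$ summands contribute equally to \eqref{eq:average}, and $\lambda^2-(N+n/2)^2x^2$ does not depend on $N$.
So, up to a factor with a non-zero limit, $\delta(h\lambda)J(N)$ is the integral $I(u+nhx/2,h)$ with $\tau$ replaced by
\[
 \tau_*(z):=\delta(az)\delta(bz)\Big/\prod_{j\ge2}2\sinh\frac{p(z_1-z_j)}2 .
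\]
Choose $\varphi$ and $\eta$ as in the proof of Theorem~\ref{thm:main}, with no integer in the interval $(t,t']$, and apply Lemma~\ref{lem:shift}.

By (R2), a contributing flat is given by a subset $Y\subset\{2,\dots,n\}$ and equations $y_1-y_j=m_j$ for $j\in Y$, with non-zero integers $m_j$.
Put $\mu:=|Y|+1$.
The coordinates $k_j$ of $k$ vanish outside $Y\cup\{1\}$ and have sum zero, and $m_j=k_1-k_j$.
With $\mathbf e_j$ the coordinate vectors,
\[
 t'x_L-k=\sum_{j\in Y}(t'/\mu+k_j)(\mathbf e_1-\mathbf e_j).
\]
No coefficient is zero, since $\mu k_j\in\Z$.
By (R3), the flat can contribute only if $t'/\mu+k_j$ has the sign of $m_j$ for every $j\in Y$.
This forces $k_1$ to be the largest coordinate, since otherwise the largest $k_j$ would be positive with $m_j<0$.
The condition is therefore that $m_j>0$ and $k_j>-t'/\mu$ for all $j\in Y$.

The poles are simple.
The residue is not identically zero exactly when no difference of two of the $k_j$, with distinct indices in $Y\cup\{1\}$, is divisible by $a$ or $b$.
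In that case
\[
 \mu\le\min(a,b,n),\qquad \min_jk_j\le-\frac{\mu-1}2,\qquad k^2\ge\frac{\mu(\mu^2-1)}{12}.
\]
The second inequality gives $\binom\mu2<t'$, that is, $\binom\mu2\le t$.
Hence $\mu\le m$.
Equality holds in the third exactly when $\{m_j\}=\{1,\dots,\mu-1\}$, and these flats do contribute for every $\mu\le m$.

Since $x_L^2=1-1/\mu$, formula \eqref{eq:exponent} gives
\[
 \Re\frac{S_F}\xi\le\frac{2\pi^2|\Re\xi|}{p|\xi|^2}\,f(\mu),\qquad
 f(\mu):=t^2\Bigl(1-\frac1\mu\Bigr)-\frac{\mu(\mu^2-1)}{12},
\]
with equality exactly for the flats just described.
Moreover
\[
 f(\mu)-f(\mu-1)=\frac{t^2-\binom\mu2^2}{\mu(\mu-1)}.
\]
So the maximum is attained at $\mu=m$.
It is attained elsewhere only if $t=\binom m2$, and then at $\mu=m-1$.

For fixed $\mu$, the extremal flats are permuted by the permutations of $\{2,\dots,n\}$.
These preserve the integrand, so the flats have equal leading terms.
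At $z_F$, a coordinate in $Y\cup\{1\}$ and a coordinate outside that set differ by a number with real part $\Re\xi/\mu\ne0$.
Hence, near $z_F$, the residue of $\tau_*$ is a non-vanishing holomorphic function times the squared Vandermonde determinant of the remaining $n-\mu$ coordinates.
Its Gaussian average is asymptotic to a non-zero multiple of $h^{\binom{n-\mu}2}$.

The normalization of the Gaussian leaves a factor $h^{-(\mu-1)/2}$, and $\delta(h\lambda)$ has exact order $h^{\binom{n-1}2}$.
The power of $N$ is therefore
\[
 \frac{\mu-1}2+\binom{n-1}2-\binom{n-\mu}2=\frac{(\mu-1)(2n-\mu-1)}2 .
\]
It increases strictly for $\mu\le n$, so $\mu=m$ dominates even when $t=\binom m2$.
Substituting $(k,x)=(m-1)/2$ and $k^2=m(m^2-1)/12$ in \eqref{eq:exponent} finishes the proof.
\end{proof}

The dominant flats have $M=SL(m;\C)$.
As $|\xi|$ crosses the radii $\pi m(m-1)/(ab)$, the group carrying the dominant representations grows from $SL(m-1;\C)$ to $SL(m;\C)$.
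It stops growing when $m$ reaches $n$ or the bridge number $\min(a,b)$.

Three points remain open.
We do not know whether the countable exceptional set in Corollary~\ref{cor:domain} is empty; for symmetric colors, Theorem~\ref{thm:sym} shows that it misses the open left half-plane.
For general $x$, we have no closed criterion for deciding which of the groups in Remark~\ref{rem:growth} are non-zero.
Finally, Theorems~\ref{thm:main} and \ref{thm:CS} hold also when $u$ is not $F$-regular, but the torsion form may then be undefined, and we do not interpret the leading coefficient there.

\end{document}
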